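# Sharp Wasserstein stability for porous medium equations under a negative Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Ponti, Muratori and Orrieri proved that, on a noncollapsed manifold with $\mathrm{Ric}\ge -K$, porous medium-type flows are Lipschitz for the distance $W_2$, with a constant that grows exponentially in time. Under the same hypotheses we prove the bound $O(t^{1/(2(m-1))})$ and show that this exponent is optimal. For $\partial_t\sigma=\Delta\sigma^m$ we find the exact worst-case order, $(t/\log t)^{1/(2(m-1))}$. For this equation we also find the exact first-order term as $t\to0$ when the injectivity radius is positive, and show that it characterises the Ricci bound.

## 1. Introduction

Let $X$ be a complete connected Riemannian manifold of dimension $n\ge2$. Assume that, for some $K>0$,
$$\mathrm{Ric}\ge-K,\qquad v:=\inf_{x}\operatorname{vol}B(x,K^{-1/2})>0.\tag{1.1}$$
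Let $P\in C^1([0,\infty))$ satisfy $P(0)=0$ and, for some $m>1$ and $0<c_0\le c_1$,
$$c_0mr^{m-1}\le P'(r)\le c_1mr^{m-1},\qquad rP'(r)\ge(1-\tfrac1n)P(r).\tag{1.2}$$
These are the hypotheses of [DMO]. The Sobolev inequality assumed there is equivalent to $v>0$ under the Ricci bound.

By [DMO], the equation $\partial_t\sigma=\Delta P(\sigma)$ generates a semigroup $S_t$ of $W_2$-continuous maps on the nonnegative measures of mass $M$ with finite second moment. Put
$$L(t)=\sup_{\mu\ne\nu}\frac{W_2(S_t\mu,S_t\nu)}{W_2(\mu,\nu)},\qquad \beta=\frac{2}{2+n(m-1)},\qquad\gamma=\frac1{2(m-1)}.$$

### Previous results

For the heat flow, $\mathrm{Ric}\ge-K$ is equivalent to $L(t)\le e^{Kt}$ [vRS]. For nonlinear flows, the inequality $L\le1$ corresponds to $\mathrm{Ric}\ge0$ [St, OW]. Curvature-dimension bounds are characterised in [AMS] by variational inequalities involving a weighted action.

For $K>0$, the best estimate of $L$ that I know is the main theorem of [DMO]:
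$$L(t)\le\exp\Big(CK\max\{(tM^{m-1})^\beta,\ tM^{m-1}\}\Big).\tag{1.3}$$
Here $C$ also depends on the Sobolev constant. On Cartan–Hadamard manifolds, [DMO] improves this to $\exp(Ct^\beta)$. That paper also shows that the order $t^\beta$ is attained in hyperbolic space as $t\to0$, without identifying the constant. It notes that a nonlinear analogue of the equivalence in [vRS] is missing.

Inserting the optimal $L^\infty$ decay on hyperbolic space [Va, GM] into the proof of (1.3) gives $\exp(C\log^2t)$, which is still superpolynomial. The recent classification of $W_p$-contractivity in [HL] concerns $\mathbb R^n$.

### New results

**Theorem A.** Assume (1.1) and (1.2), and put $\tau=Kt\,(M/v)^{m-1}$. There are $C,c>0$, depending only on $n,m,c_0,c_1$, with the following properties.

1. $L(t)\le\exp(C\tau^\beta)$ for $\tau\le1$, and
$$L(t)\le C\tau^{\gamma}\qquad(\tau\ge1).$$
2. If $P(r)=r^m$, then
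$$L(t)\le C(\tau/\log\tau)^\gamma\qquad(\tau\ge2).$$
3. Let $X$ be the product of the hyperbolic plane of curvature $-K$ and a flat $(n-2)$-torus of diameter at most $\frac12K^{-1/2}$ (a point if $n=2$). Then, for every $P$ satisfying (1.2),
$$L(t)\ge c(\tau/\log\tau)^\gamma\qquad(\tau\ge2).$$

The bound for $\tau\le1$ is (1.3) with explicit dependence on $v$. The others are new.

For $P(r)=r^m$, parts 2 and 3 determine the worst case over all manifolds up to a constant factor. For other $P$ the exponent $\gamma$ is optimal, but a gap of $(\log\tau)^\gamma$ remains. Shrinking the torus in part 3 shows that, for $n\ge3$, no bound independent of $v$ exists.

For $P(r)=r^m$, let $B$ be the Barenblatt solution of mass $M$ in $\mathbb R^n$. Its variance is
$$\Sigma(t)=\frac1M\int_{\mathbb R^n}|x|^2B(x,t)\,dx=\Sigma_*(n,m)\,(tM^{m-1})^\beta .$$

**Theorem B.** Let $P(r)=r^m$. Let $X$ have Ricci curvature bounded below and positive injectivity radius. For every $K\ge0$,
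$$\mathrm{Ric}\ge-K\quad\Longleftrightarrow\quad L(t)\le1+\frac{K+o(1)}{2n}\,\Sigma(t)\quad(t\to0).$$
If $\inf\mathrm{Ric}=-K<0$, then $L(t)=1+\frac{K+o(1)}{2n}\Sigma(t)$.

### Method

As in [AMS, DMO], we estimate the Hamiltonian $\int\rho|\nabla\phi|^2$ along the adjoint equation. In [DMO] the curvature term costs $K\|\rho\|_\infty^{m-1}$ per unit time. We add three ingredients.

- Replacing the weight $\rho$ by $\rho\wedge k$ lowers this cost to $Kk^{m-1}$ (Section 3).
- A weighted $H^{-1}$ estimate, obtained from a Hardy inequality for $\int\rho^m\,dt$, gives the logarithm (Section 4).
- For small times, the Hessian term in Bochner's formula lets us replace $\|\rho\|_\infty^{m-1}$ by the average of $B^{m-1}$ with respect to $B$ (Section 6).

## 2. Preliminaries

### 2.1 Normalisation

Put $b=M/v$. Multiply the metric tensor by $K$, divide densities by $b$, replace $P(r)$ by $b^{-m}P(br)$, and multiply time by $Kb^{m-1}$. This preserves (1.2), $L$ and $K\Sigma$. So we assume
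$$K=1,\qquad M=v,\qquad \tau=t.$$
All spatial integrals and norms now refer to the measure $\operatorname{vol}/M$, so solutions are probability densities. Until Section 6, constants $C,c$ depend only on $n,m,c_0,c_1$. We write $H^1=W^{1,2}(X)$ and $D=\{u\in H^1:\Delta u\in L^2\}$.

### 2.2 Known facts

**(F1) Cut-offs.** There are $\chi_j\in C_c^\infty$ with $0\le\chi_j\le1$, $\chi_j\to1$ pointwise and $\|\nabla\chi_j\|_\infty+\|\Delta\chi_j\|_\infty\to0$ [BS]. Also, $C_c^\infty$ is dense in $D$ [Str]. Hence Bochner's formula gives $\|\nabla^2u\|_2^2\le\|\Delta u\|_2^2+\|\nabla u\|_2^2$ on $D$.

**(F2) Nash inequality.** By [LY] and the Bishop–Gromov inequality, $\|e^{s\Delta}\|_{1\to\infty}\le Cs^{-n/2}$ for $s\le1$. Therefore
$$\|f\|_2^2\le s\|\nabla f\|_2^2+Cs^{-n/2}\|f\|_1^2\qquad(0<s\le1).$$

**(F3) Energy solutions** [DMO, §4.1]. Let $\Pi\in C^1([0,\infty))$ be strictly increasing with $\Pi(0)=0$, and let $0\le\sigma_0\in L^1\cap L^\infty$. Then $\sigma_t=\Delta\Pi(\sigma)$ has a unique weak solution with $\sigma,\Pi(\sigma),\nabla\Pi(\sigma)\in L^2(X\times(0,T))$ for all $T$. It is continuous in $L^1$, conserves mass, and satisfies $0\le\sigma\le\|\sigma_0\|_\infty$. For $\Pi=P$ and compactly supported data it equals $S_t\sigma_0$.

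**(F4) Linear equations.** Let $a$ be measurable and bounded between two positive constants. For $u(0)\in H^1$ and $g\in L^2(X\times(0,T))$, the equation $u_t=a\Delta u+g$ has a unique solution in
$$H^1(0,T;L^2)\cap L^2(0,T;D)\subset C([0,T];H^1).$$
It satisfies
$$\tfrac12\tfrac d{dt}\|\nabla u\|_2^2+\int a(\Delta u)^2=-\int g\,\Delta u.$$
Existence follows from this identity by the method of continuity; see also [AMS, §4].

**(F5) Optimal transport** ([CMS], [DMO, §3.2]). Two bounded, compactly supported probability densities at $W_2$-distance $W$ are joined by a geodesic $(\sigma_0^s)_{s\in[0,1]}$ of uniformly bounded densities. It satisfies $\partial_s\sigma^s_0+\operatorname{div}J^s=0$, with $\int|J^s|^2/\sigma_0^s=W^2$ for a.e. $s$. Moreover,
$$\tfrac12W_2^2(\mu,\nu)=\sup_{g\in \mathrm{Lip}_c}\Big(\int Q_1g\,d\nu-\int g\,d\mu\Big).$$
Here the Hopf–Lax function $Q_sg$ is Lipschitz and compactly supported on $[0,1]\times X$, and $\partial_sQ_sg=-\frac12|\nabla Q_sg|^2$ a.e.

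**(F6) Li–Yau estimate for the pressure** [LNVV, §3]. Let $\rho$ be a smooth, positive, bounded solution of $\rho_t=\Delta\rho^m$ on $X\times[t_0,t]$, where $\mathrm{Ric}\ge-1$. The pressure $p=\frac m{m-1}\rho^{m-1}$ solves $p_t=(m-1)p\Delta p+|\nabla p|^2$. Put $\kappa=n\beta/2$, so that $(m-1)\kappa=1-\beta$. For every $\alpha>1$, at time $t$,
$$\frac{|\nabla p|^2-\alpha p_t}{p}\le(m-1)\kappa\alpha^2\Big(\frac1{t-t_0}+C(n,m,\alpha)\sup_{X\times[t_0,t]}p\Big).$$

### 2.3 Regularisation

Let $\sigma,\hat\sigma$ be solutions as in (F3), with nonlinearities $\Pi,\hat\Pi$. Put $w=\sigma-\hat\sigma$, $\zeta=\Pi(\sigma)-\hat\Pi(\hat\sigma)$ and $Z=\int_0^T\zeta\,dt$. Oleinik's test function $\int_t^T\zeta$ gives
$$\int_0^T\!\!\int w\zeta+\frac12\int|\nabla Z|^2=\int w(0)Z.\tag{2.1}$$
Also $w(T)=w(0)+\Delta Z$. If both solutions start from the same probability density $\sigma_0$, the monotonicity of $\Pi$ yields
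$$\|\nabla Z\|_2^2\le4T\sup_{[0,\|\sigma_0\|_\infty]}|\Pi-\hat\Pi|.$$
So locally uniform convergence of the nonlinearities implies convergence of the solutions at time $T$, tested against $\mathrm{Lip}_c$.

Let $P_j(r)=\int\lambda^{-m}P(\lambda r)\eta_j(\lambda)\,d\lambda$, where the $\eta_j$ are mollifiers concentrating at $1$. These functions are smooth on $(0,\infty)$, satisfy (1.2) with the same constants, and converge locally uniformly to $P$. If $P(r)=r^m$, then $P_j=P$.

For $0<\varepsilon\le1$ and a bounded probability density $\sigma_0$, let $\sigma$ be the solution with $\Pi(r)=P_j(r+\varepsilon)-P_j(\varepsilon)$. We call $\rho=\sigma+\varepsilon$ a *regularised solution*. It solves the uniformly parabolic equation $\rho_t=\Delta P_j(\rho)$, so it is smooth for $t>0$. We drop the index $j$, since our bounds will be uniform in $j$, $\varepsilon$ and $\sigma_0$.

The next lemma is the usual smoothing effect. We prove it to obtain constants that are independent of $X$.

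**Lemma 1.** Every regularised solution satisfies $\|\rho(t)\|_\infty^{m-1}\le C\max\{1,t^{\beta-1}\}$.

*Proof.* Fix $t,k>0$ and put
$$a=c_0m(k/2)^{m-1},\quad k_i=k(1-2^{-i-1}),\quad t_i=t(1-2^{-i}),\quad M_i=\|(\sigma(t_i)-k_i)_+\|_1.$$
The norm $\|(\sigma-k_i)_+\|_1$ is nonincreasing in time. The function $y(s)=\|(\sigma(t_i+s)-k_i)_+\|_2^2$ satisfies $y'\le-2a\|\nabla(\sigma-k_i)_+\|_2^2$.

For $as\le1$, (F2) with parameter $as/n$ gives $(s^{2n}y)'\le Cs^{2n-1}(as)^{-n/2}M_i^2$. Since $y$ is nonincreasing, $y(s)\le C(as\wedge1)^{-n/2}M_i^2$ for all $s>0$. Therefore
$$M_{i+1}\le\frac{y(t_{i+1}-t_i)}{k_{i+1}-k_i}\le\frac{C\,2^{i(1+n/2)}}{k(at\wedge1)^{n/2}}\,M_i^2,\qquad M_0\le1.$$
If $k(at\wedge1)^{n/2}\ge2^{1+n/2}C$, induction gives $M_i\le2^{-i(1+n/2)}$, and so $\sigma(t)\le k$. This condition holds when $k^{m-1}$ is a large multiple of $\max\{1,t^{\beta-1}\}$. ∎

By approximation, $S_t\mu$ satisfies the same bound.

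### 2.4 Reduction to the adjoint equation

An *adjoint solution* is a solution, given by (F4), of
$$\phi_t+P'(\rho)\Delta\phi=0\quad\text{on }(0,T),\qquad\phi(T)\in H^1.$$
It is smooth for $0<t<T$. For $0<k\le\infty$ put
$$E_k(t)=\int(\rho(t)\wedge k)\,|\nabla\phi(t)|^2,\qquad E=E_\infty.$$
These functions are continuous on $[0,T]$. The following duality argument is that of [Ku, AMS, DMO].

**Lemma 2.** If $E(0)\le\Lambda^2E(T)$ for all regularised solutions and all adjoint solutions, then $L(T)\le\Lambda$.

*Proof.* Take a geodesic as in (F5), and let $\rho^s=\sigma^s+\varepsilon$ be the corresponding regularised solutions. The fields $J^s$ are bounded in $L^2$. By (2.1), $\sigma^{s+h}\to\sigma^s$ in $L^2(X\times(0,T))$ as $h\to0$. Hence
$$a_h=\int_0^1P'\big(\rho^s+\lambda(\rho^{s+h}-\rho^s)\big)\,d\lambda$$
converges boundedly in measure to $a_0=P'(\rho^s)$.

Given $\psi\in H^1$, solve $\phi^h_t+a_h\Delta\phi^h=0$ with $\phi^h(T)=\psi$. By (F4), $\|\nabla\phi^h(0)\|_2\le\|\nabla\psi\|_2$. The difference $\phi^h-\phi^0$ solves the same equation with source $(a_0-a_h)\Delta\phi^0$, which tends to $0$ in $L^2$. Thus $\nabla\phi^h(0)\to\nabla\phi^0(0)$ in $L^2$.

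Testing the difference of the two nonlinear equations with $\phi^h$ gives
$$\int\psi\,(\sigma^{s+h}-\sigma^s)(T)=\int_s^{s+h}\!\!\int\nabla\phi^h(0)\cdot J^r\,dr.$$
So $s\mapsto\sigma^s(T)$ is Lipschitz with values in the dual of $H^1$. At every Lebesgue point $s$ of $J$ where $\int|J^s|^2/\sigma_0^s=W^2$, and for every $\psi$,
$$\frac d{ds}\int\psi\,\sigma^s(T)=\int\nabla\phi^0(0)\cdot J^s\le\Lambda W\Big(\int\rho^s(T)|\nabla\psi|^2\Big)^{1/2}.$$
The product rule and Young's inequality now give, for a.e. $s$,
$$\frac d{ds}\int Q_sg\,\sigma^s(T)\le\frac{\Lambda^2W^2}2+\frac\varepsilon2\int|\nabla Q_sg|^2.$$
Integrate in $s$, remove the regularisation as in §2.3, and take the supremum over $g$. This proves the estimate for bounded, compactly supported densities, which are $W_2$-dense. ∎

## 3. The polynomial bound

The computation in the next lemma is the Riemannian form of one used in [CLSS] for the nonlinear-mobility distances of [DNS]. See also [AMS, Example 2.5].

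**Lemma 3.** Let $f$ be smooth, concave and nondecreasing on $[0,\infty)$, and let $H(r)=\int_0^rf'P'$. Then, with $f,P',H$ evaluated at $\rho$,
$$\frac12\Big[\int f|\nabla\phi|^2\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int\Big(H\big(|\nabla^2\phi|^2-|\nabla\phi|^2\big)+(fP'-H)(\Delta\phi)^2\Big).\tag{3.1}$$

*Proof.* We have $\Delta H=f'\Delta P+f''P'|\nabla\rho|^2$ and $\nabla(fP'-H)=f\nabla P'$. Together with Bochner's formula, these give the pointwise identity
$$\begin{aligned}\tfrac12\partial_t(f|\nabla\phi|^2)={}&H\big(|\nabla^2\phi|^2+\mathrm{Ric}(\nabla\phi,\nabla\phi)\big)+(fP'-H)(\Delta\phi)^2-\tfrac12f''P'|\nabla\rho|^2|\nabla\phi|^2\\&+\tfrac12\Delta(H|\nabla\phi|^2)-\operatorname{div}\big(H\nabla|\nabla\phi|^2+(fP'-H)\Delta\phi\,\nabla\phi\big).\end{aligned}$$
The term containing $f''$ is nonnegative, and $H\ge0$. Multiply by $\chi_j$ and integrate. The functions of $\rho$ are bounded, and $\nabla\phi,\nabla^2\phi$ are square integrable in space-time. So the contribution of the second line tends to zero by (F1). ∎

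Call $k$ *admissible* if $k=\infty$, or if $P'(r)\ge P'(k)$ for all $r\ge k$.

**Lemma 4.** If $k$ is admissible and $0\le t_1\le t_2\le T$, then
$$E_k(t_1)\le\exp\Big(2c_1\int_{t_1}^{t_2}\big(\|\rho(t)\|_\infty\wedge k\big)^{m-1}dt\Big)E_k(t_2).$$

*Proof.* Mollify $f(r)=r\wedge k$. The mollified $f$ and the corresponding $H$ converge locally uniformly. So (3.1) holds for $f(r)=r\wedge k$ and $H(r)=P(r\wedge k)$.

We claim that $fP'\ge(1-\frac1n)H$. For $r\le k$ this is (1.2). For $r>k$ it follows from
$$kP'(r)\ge kP'(k)\ge(1-\tfrac1n)P(k).$$
Since $|\nabla^2\phi|^2\ge(\Delta\phi)^2/n$, the right side of (3.1) is at least $-\iint H|\nabla\phi|^2$. Finally $H\le c_1(\rho\wedge k)^{m-1}f$, and Gronwall's lemma applies. ∎

**Proof of Theorem A(1).** Lemmas 1 and 4, with $k=\infty$, give
$$E(0)\le\exp(Ct^\beta)E(t)\qquad(t\le1\wedge T).\tag{3.2}$$
By Lemma 2, this settles the case $T\le1$.

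Let $T\ge1$ and $a=T^{-1/(m-1)}$. Let $k$ minimise $P'$ on $[a,\infty)$. Then $k$ is admissible, and $P'(k)\le P'(a)$ implies $k^{m-1}\le c_1/(c_0T)$. Since $\rho(1)\le C$, $a\le1$ and $k\ge a$, we have $\rho(1)\le Ca^{-1}(\rho(1)\wedge k)$. Hence
$$E(0)\le CE(1)\le\frac CaE_k(1)\le\frac Ca\,e^{2c_1^2/c_0}E_k(T)\le CT^{2\gamma}E(T).$$
Apply Lemma 2. ∎

## 4. The logarithmic improvement

In this section $P(r)=r^m$, so every $k$ is admissible. Let $\rho$ be a regularised solution with pressure $p$.

We first recall the Bénilan–Crandall property [BC]:
$$t\mapsto t\,p(x,t)\ \text{ is nondecreasing}.\tag{4.1}$$
To check it here, let $\lambda>1$ and $\rho_\lambda(t)=\lambda\rho(\lambda^{m-1}t)$, which is also a solution. The function $(\rho-\rho_\lambda)_+$ is at most $(\sigma(t)-\sigma(\lambda^{m-1}t))_+$. So it is bounded in $L^1$ and tends to $0$ in $L^1$ as $t\to0$. Testing Kato's inequality $\partial_t(\rho-\rho_\lambda)_+\le\Delta(\rho^m-\rho_\lambda^m)_+$ with $\chi_j$ gives $\rho\le\rho_\lambda$, which is (4.1).

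By (F6) with $t_0=\frac12$ and Lemma 1,
$$|\nabla p|^2\le2p_t+C_1p\qquad(t\ge1).\tag{4.2}$$
Define
$$U(x,t)=\int_1^t\rho(x,s)^m\,ds,\qquad\text{so that}\qquad U_t=\rho^m,\quad\Delta U=\rho(t)-\rho(1).$$
By (4.2), $\nabla U=\int_1^t\rho\nabla p\,ds$ is bounded on $X\times[1,T]$. By (4.1),
$$U(t)\ge c\,\rho(1)^m\min\{t-1,1\}.\tag{4.3}$$

### 4.1 A pointwise alternative

**Lemma 5.** There is $\eta=\eta(n,m)>0$ such that, for all $x$ and all $t\ge4$,
$$\rho(x,t)^{m-1}\ge c\,\frac{\log t}t\qquad\text{or}\qquad U(x,t)^{1/m}\le Ct^{2\gamma-\eta}\rho(x,t).$$

*Proof.* Put $N=5+2n(m-1)$ and $u=tp(x,t)$. We may assume $u\le N^{-2}\log t$, since otherwise the first alternative holds.

Fix $s\in[1,t/2]$ and let $r=d(x,\cdot)$. Along a geodesic from $x$ traversed at speed $r$ during $[s,s+1]$, inequality (4.2) shows that the derivative of $p$ is at least $-\frac12C_1p-\frac12r^2$. Thus
$$p(\cdot,s+1)\ge R_0^2-\tfrac12r^2,\qquad R_0^2:=e^{-C_1/2}p(x,s).$$

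Starting at time $s+1$ from $y=2$ and $R=R_0$, solve
$$y'=N(1+R),\qquad R'=2R/y,$$
and put $q=(R^2-r^2)/y$. Initially $q<p$. Laplacian comparison gives $\Delta r^2\le2n(1+r)$. Hence, where $q>0$,
$$(m-1)q\Delta q+|\nabla q|^2\ge\frac{4R^2}{y^2}-\big(4+2n(m-1)(1+R)\big)\frac qy>\frac{4R^2}{y^2}-N(1+R)\frac qy=q_t.$$
We have $p>0$, and $\{q\ge0\}$ is compact over bounded time intervals. The strict inequality therefore excludes a first contact point of $q$ and $p$. At the cut locus one uses Calabi's upper barriers for $r$. So $q<p$ at all later times.

Now evaluate $y$ and $R$ at time $t$. Since $t/4\le t-s-1\le t-1$, we have $Nt/4\le y\le N(1+R)t$. Therefore
$$Nu\ge\frac{R^2}{1+R}\ge R-1.$$
Dividing the two differential equations and integrating gives $R_0^2=R^2(y/2)^{-4/N}e^{2(R-R_0)}$. Consequently
$$p(x,s)\le Ct^{-4/N}ue^{3Nu}\le Ct^{-1/N}u.$$

By (4.1), $p(x,s)\le u/s$ for all $s\le t$. So for every $s\in[1,t]$,
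$$p(x,s)\le Cu\min\{s^{-1},t^{-1/N}\}.$$
Integration gives $U(x,t)\le Cu^{m/(m-1)}t^{-1/(N(m-1))}$. This is the second alternative, with $\eta=1/(Nm(m-1))$. ∎

### 4.2 A weighted estimate for the linearised flux

Let $J$ be a smooth, compactly supported vector field. Using (F4), solve
$$V_t=P'(\rho)(\Delta V+\operatorname{div}J)\quad\text{on }(1,T),\qquad V(1)=0,$$
and put $F(t)=J+\nabla V(t)$. For every adjoint solution $\phi$,
$$\int F(t)\cdot\nabla\phi(t)=\int J\cdot\nabla\phi(1),\qquad\int|F(t)|^2\le\int|J|^2.\tag{4.4}$$
Indeed, the time derivatives of the two left sides are $-\int(V_t\Delta\phi+\phi_t\operatorname{div}F)=0$ and $-2\int P'(\rho)(\operatorname{div}F)^2$.

**Lemma 6.** With $\theta=1/m$,
$$\int_1^T\!\!\int U^{-\theta}|\nabla V|^2\,\frac{dt}t\le\frac4{1-\theta}\int_1^T\!\!\int U^{-\theta}|J|^2\,\frac{dt}t.$$

*Proof.* For fixed $t>1$, the functions $U$, $U^{-1}$, $\nabla U$ and $\Delta U$ are bounded. This justifies the integrations by parts below. Put $Y=U^{-\theta/2}V$ and $G=\frac12Y\nabla\log U$. Then
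$$\nabla V=U^{\theta/2}(\nabla Y+\theta G),\qquad\nabla(U^{-\theta}V)=U^{-\theta/2}(\nabla Y-\theta G).$$
Multiply the equation for $V$ by $U^{-\theta}V/P'(\rho)$ and integrate. Since $U_t/P'(\rho)=\theta\rho$, we obtain
$$\int\frac{\partial_t(Y^2)}{2P'(\rho)}+\mathcal D=-\int U^{-\theta/2}J\cdot(\nabla Y-\theta G),\tag{4.5}$$
where
$$\mathcal D=\int\Big(|\nabla Y|^2-\theta^2|G|^2+\frac{\theta^2}2\frac\rho UY^2\Big).$$

Integration by parts gives the ground-state identity that underlies Hardy's inequality:
$$\int|\nabla Y-G|^2=\int\Big(|\nabla Y|^2-|G|^2+\frac{\Delta U}{2U}Y^2\Big).$$
Because $\Delta U\le\rho$, it follows that
$$\mathcal D\ge(1-\theta^2)\|\nabla Y\|_2^2+\theta^2\|\nabla Y-G\|_2^2.$$
Write $\nabla Y\pm\theta G=(1\pm\theta)\nabla Y\mp\theta(\nabla Y-G)$. The Cauchy–Schwarz inequality gives
$$\|\nabla Y\pm\theta G\|_2^2\le\frac{2}{1\mp\theta}\,\mathcal D.\tag{4.6}$$
So the right side of (4.5) is at most $\frac12\mathcal D+\int U^{-\theta}|J|^2$. Hence
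$$\int\frac{\partial_t(Y^2)}{tP'(\rho)}+\frac{\mathcal D}t\le\frac2t\int U^{-\theta}|J|^2.$$

By (4.1), $1/(tP'(\rho))$ is nonincreasing in $t$. The integral of the first term over $[t_1,T]$ is therefore at least $-\int Y(t_1)^2/(t_1P'(\rho(t_1)))$. This tends to zero as $t_1\downarrow1$, because $U(t_1)\ge\varepsilon^m(t_1-1)$, $\|V(t_1)\|_2^2=O(t_1-1)$ and $\theta<1$. Now apply (4.6) with the upper sign. ∎

### 4.3 Proof of Theorem A(2)

By part 1 we may assume $T\ge8$. Put
$$A=(\log T/T)^{2\gamma},\qquad I=\int|J|^2/\rho(1).$$
Lemma 6 and (4.3) give
$$\int_1^T\!\!\int U^{-1/m}|F|^2\,\frac{dt}t\le CI\log T.$$
So there is a time $t\in[T-T/\log T,\,T]$ at which $\int U^{-1/m}|F|^2\le CI\log^2T$. At this time Lemma 5 gives, at every point,
$$\frac1{\rho\wedge A}\le\frac CA+CT^{2\gamma-\eta}U^{-1/m}.$$
By (4.4) and Lemma 1, $\int|F(t)|^2\le CI$. Therefore
$$\int\frac{|F(t)|^2}{\rho(t)\wedge A}\le\frac{CI}A+CI\,T^{2\gamma-\eta}\log^2T\le\frac{CI}A.$$

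Since $A^{m-1}(T-t)\le1$, Lemma 4 gives $E_A(t)\le e^2E(T)$. By (4.4) and the Cauchy–Schwarz inequality,
$$\Big(\int J\cdot\nabla\phi(1)\Big)^2\le\frac{CI}A\,E(T).$$
Let $J\to\rho(1)\nabla\phi(1)$ in $L^2$. We get $E(1)\le CA^{-1}E(T)$. Combine this with (3.2) and Lemma 2. ∎

## 5. The long-time lower bound

Let $h$ be a smooth function such that $|\nabla h|$ is $C_h$-Lipschitz. Then $h(y)-h(x)\le|\nabla h(x)|\,d(x,y)+\frac12C_hd(x,y)^2$. Integrating against an optimal plan gives
$$\int h\,d\nu-\int h\,d\mu\le\Big(\int|\nabla h|^2d\mu\Big)^{1/2}W_2(\mu,\nu)+\frac{C_h}2W_2^2(\mu,\nu).\tag{5.1}$$

**Proof of Theorem A(3).** Write $X=\mathbb H^2\times\mathbb T$, with $\mathbb H^2$ the Poincaré disc, and let $h=\operatorname{Re}z$. This function is bounded and harmonic, and $|\nabla h|=(1-|z|^2)/2$ is $1$-Lipschitz. Every unit ball of $X$ contains the product of $\mathbb T$ with a hyperbolic disc of radius $\frac12$. Hence
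$$\int|\nabla h|^2=\pi\operatorname{vol}(\mathbb T)/v\le C.\tag{5.2}$$

Let $\mu$ be the uniform probability measure on $B_{\mathbb H^2}(0,1)\times\mathbb T$, and let $\sigma(t)=S_t\mu$. Let $g_\delta$ be the hyperbolic translation by $\delta$ along the real axis, and let $\nu=(g_\delta)_\#\mu$. Then $W_2(\mu,\nu)\le\delta\cosh1\le2\delta$.

By uniqueness, $\sigma(t)$ is rotation invariant and $S_t\nu=(g_\delta)_\#S_t\mu$. The mean value property gives
$$\int h\,dS_t\nu-\int h\,dS_t\mu=h(g_\delta0)=\tanh(\delta/2).$$
Apply (5.1), divide by $\delta$ and let $\delta\to0$. This yields
$$1\le16\,L(t)^2\int|\nabla h|^2\sigma(t).\tag{5.3}$$

It remains to show that $\sigma(t)$ decays at the rate known from [Va, GM] for pure powers. We compute with the approximations $\sigma$ of §2.3; the resulting bound passes to the limit. For $\ell\ge1$ let $y=\int\sigma^{\ell+1}$. The spectral gap $\frac14$ of $X$ and Jensen's inequality for the probability density $\sigma$ give
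$$y'\le-\frac{4c_0m\,\ell(\ell+1)}{(\ell+m)^2}\int|\nabla\sigma^{(\ell+m)/2}|^2\le-c\int\sigma^{\ell+m}\le-c\,y^{1+(m-1)/\ell},$$
with $c$ independent of $\ell$. Thus $y(t)\le(C\ell/t)^{\ell/(m-1)}$. For $t\ge2$, the choice $\ell=1+\log t$ gives
$$\|\sigma(t)\|_{\ell+1}\le C(\log t/t)^{2\gamma}.$$
By (5.2) and $|\nabla h|\le1$, all $L^q$ norms of $|\nabla h|^2$ with $q\ge1$ are at most $C$. Hölder's inequality in (5.3) finishes the proof. ∎

## 6. The sharp short-time constant

Let $P(r)=r^m$. Constants may now depend on $X$ and $M$. On $\mathbb R^n$ we integrate against $dx/M$.

The pressure of $B$ is $\big(b(t)-\beta|x|^2/(4t)\big)_+$, where $b(t)$ is a multiple of $t^{\beta-1}$. Its Laplacian equals $-\kappa/t$ where $B>0$. Put $\omega(t)=\int B^m$, which is also a multiple of $t^{\beta-1}$. Then $\Sigma'=2n\omega$.

### 6.1 Upper bound

For $f\ge0$ write
$$\mathsf M(f)=\int f,\qquad\mathsf H(f)=\int f^m,\qquad\mathsf I(f)=\Big(\frac{2m}{2m-1}\Big)^2\int|\nabla f^{m-1/2}|^2.$$
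For $f=\rho$, the integrand of $\mathsf I$, including the constant, is $\rho|\nabla p|^2$. Integration by parts gives $\mathsf I(B)=\kappa\omega/t$.

The sharp Gagliardo–Nirenberg inequality of Del Pino and Dolbeault [DD] says that Barenblatt profiles minimise the scale-invariant quotient of these three quantities. Thus, on $\mathbb R^n$ and for any $t>0$,
$$\frac{\mathsf I}{\mathsf H}\ge\frac\kappa t\Big(\frac{\mathsf H}{\omega(t)\mathsf M}\Big)^{1/(1-\beta)}\mathsf M^{-2/n}.\tag{6.1}$$

**Lemma 7.** Suppose that $X$ has positive injectivity radius. For each $\eta'>0$ there is $t_*>0$ such that every regularised solution satisfies
$$\int\rho^m\big(g^2-|\nabla g|^2\big)\le(1+\eta')\,\omega(t)\int\rho g^2$$
for all $t\le t_*$ and all locally Lipschitz $g\in H^1$ with $g\ge0$.

*Proof.* Fix a small $\eta>0$.

*Step 1: a local form of (6.1).* By [AC], all balls of a sufficiently small radius $r$ have charts in which the metric is uniformly as close as we wish to the Euclidean one. If $0\le f\le\rho(t)$ is supported in such a ball, then $\mathsf M(f)\le1+Cr^n$. So we can choose $r=r(\eta)$ such that (6.1) implies, for these $f$,
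$$\mathsf H\le(1+3\eta)\,\omega\,\mathsf M\qquad\text{or}\qquad\mathsf I\ge(1+2\eta)\frac\kappa t\,\mathsf H.\tag{6.2}$$

*Step 2: an upper bound for $\mathsf I$.* Apply (F6) with $\alpha$ close to $1$ and $t_0$ a small multiple of $t$. By Lemma 1, the term involving $\sup p$ is $o(1/t)$. Hence, for each $\delta>0$ and all sufficiently small $t$, uniformly in $\rho$,
$$-\Delta p\le(1+\delta)\frac\kappa t+\delta\frac{|\nabla p|^2}p.$$
Let $0\le\zeta\le1$ be Lipschitz and supported in a ball of radius $r$. Multiply by $\zeta^2\rho^m$ and integrate by parts. Using $\nabla\rho^m=\rho\nabla p$, $\rho^m/p\le\rho$ and Young's inequality, we find
$$(1-2\delta)\int\zeta^2\rho|\nabla p|^2\le(1+\delta)\frac\kappa t\int\zeta^2\rho^m+\frac1\delta\int\rho^{2m-1}|\nabla\zeta|^2.$$
Take $f=\zeta^{2/(2m-1)}\rho$. Then $f^{m-1/2}=\zeta\rho^{m-1/2}$ and $\zeta^2\rho^m\le f^m$. For $\delta$ small in terms of $\eta$, Young's inequality and Lemma 1 give
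$$\mathsf I(f)\le(1+\eta)\frac\kappa t\,\mathsf H(f)+C_\eta t^{\beta-1}\int\rho^m|\nabla\zeta|^2.$$
In the second case of (6.2), this forces $\mathsf H(f)\le C_\eta t^\beta\int\rho^m|\nabla\zeta|^2$. So in both cases
$$\int_{\{\zeta=1\}}\rho^m\le(1+3\eta)\,\omega\int_{\{\zeta>0\}}\rho+C_\eta t^\beta\int\rho^m|\nabla\zeta|^2.\tag{6.3}$$

*Step 3: integration over levels.* Suppose first that $g$ is supported in a ball of radius $r$. Apply (6.3) to
$$\zeta=\min\Big\{1,\frac{(g-(1-\eta)\lambda)_+}{\eta\lambda}\Big\}$$
and integrate against $2\lambda\,d\lambda$ over $(0,\infty)$. This gives
$$\int\rho^mg^2\le\frac{1+3\eta}{(1-\eta)^2}\,\omega\int\rho g^2+C_\eta t^\beta\int\rho^m|\nabla g|^2.$$

By the Bishop–Gromov inequality, there is a locally finite family of Lipschitz functions $\xi_i\ge0$, each supported in a ball of radius $r$, with $\sum\xi_i^2=1$ and $\sum|\nabla\xi_i|^2\le C_\eta$. For general $g$, apply the last inequality to each $\xi_ig$ and sum. The only new term is $C_\eta t^\beta\int\rho^mg^2$, which can be absorbed for small $t$. Choosing first $\eta$ and then $t_*$ proves the lemma. ∎

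Apply (3.1) with $f(r)=r$, and Lemma 7 with $g=|\nabla\phi|$, for which $|\nabla g|\le|\nabla^2\phi|$. Gronwall's lemma and Lemma 2 give, for $T\le t_*$,
$$L(T)\le\exp\Big((1+\eta')\int_0^T\omega\Big)=\exp\Big((1+\eta')\frac{\Sigma(T)}{2n}\Big).$$
Undoing the normalisation, we obtain
$$\mathrm{Ric}\ge-K\quad\Longrightarrow\quad\limsup_{t\to0}\frac{L(t)-1}{\Sigma(t)}\le\frac K{2n}.\tag{6.4}$$
The case $K=0$ follows by letting $K\downarrow0$.

### 6.2 Lower bound

Suppose that $\mathrm{Ric}(u,u)=-K'<0$ for a unit vector $u\in T_oX$. We show that
$$L(t)\ge1+\frac{K'}{2n}\Sigma(t)-O(t^{3\beta/2}).\tag{6.5}$$

Let $\sigma_y(t)$ be the solution starting from the Dirac mass at $y$, and let $\sigma=\sigma_o$. For every smooth $\psi$ that is constant outside a compact set,
$$\int\psi\,\sigma_y(t)=\psi(y)+\int_0^t\!\!\int\sigma_y^m\,\Delta\psi.\tag{6.6}$$

*Step 1: moments.* Choose a smooth $w$ that equals $d(o,\cdot)^2$ near $o$, is positive elsewhere, and is constant outside a compact set. Then $|\Delta w-2n|\le Cw$, and $|\Delta w^k|\le C_kw^{k-1}$ for integers $k\ge1$. By (6.6), Lemma 1 and induction on $k$,
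$$\int w^k\sigma_y(s)\le C_kt^{k\beta}\qquad\text{if }s\le t\le1\text{ and }w(y)\le t^\beta.\tag{6.7}$$

*Step 2: comparison with $B$.* We claim that
$$2n\int_0^t\!\!\int\sigma^m\ge\Sigma(t)-Ct^{2\beta}.\tag{6.8}$$
This is a perturbation of the Euclidean second-moment comparison; compare [DT].

For small $t$, transplant $B$ to $X$ by normal coordinates at $o$. This changes $\int B$, $\int B^m$ and the second moment by factors $1+O(t^\beta)$. By convexity,
$$\sigma^m\ge B^m+(m-1)\Big(b(t)-\frac{\beta w}{4t}\Big)(\sigma-B).$$
Where $B=0$, this holds because the right side is nonpositive. Put $z=\int w\sigma-\Sigma$. Integrating the last inequality and using (6.7), we get
$$z'=2n\Big(\int\sigma^m-\omega\Big)+O(t^{2\beta-1})\ge-(1-\beta)\frac zt-Ct^{2\beta-1}.$$
Hence $(t^{1-\beta}z)'\ge-Ct^\beta$, and so $z\ge-Ct^{2\beta}$. Integrating the equality for $z'$ now gives (6.8).

*Step 3: an almost harmonic test function.* Choose $h\in C_c^\infty(X)$ with
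$$\nabla h(o)=u,\qquad\nabla^2h(o)=0,\qquad|\Delta h|\le Cw^3.$$
To construct $h$, start from the normal coordinate in the direction $u$, whose Laplacian vanishes at $o$. Then successively add homogeneous polynomials of degrees $3,\dots,7$ to cancel the Taylor coefficients of $\Delta h$. This is possible because the Euclidean Laplacian maps the homogeneous polynomials of degree $j+2$ onto those of degree $j$.

Bochner's formula at $o$ gives $\Delta|\nabla h|^2\le-2K'+C\sqrt w$ on $X$. By (6.6)–(6.8),
$$\int|\nabla h|^2\sigma(t)\le1-\frac{K'}n\Sigma(t)+Ct^{3\beta/2}.$$
Take $\delta=t^{2\beta}$ and $y=\exp_o(\delta u)$. By (6.6) and (6.7),
$$\int h\,\sigma_y(t)-\int h\,\sigma(t)=h(y)-h(o)+O(t^{4\beta})=\delta\big(1+O(t^{2\beta})\big).$$
We have $W_2(\sigma(t),\sigma_y(t))\le L(t)\delta$, and $L$ is bounded near $0$. So (5.1) gives
$$1-Ct^{2\beta}\le L(t)\Big(1-\frac{K'}n\Sigma(t)+Ct^{3\beta/2}\Big)^{1/2},$$
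which is (6.5).

Theorem B follows from (6.4) and from (6.5), applied to every unit vector with negative Ricci curvature. ∎

## References

- **[AC]** M. Anderson, J. Cheeger, $C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below, *J. Differential Geom.* 35 (1992).
- **[AMS]** L. Ambrosio, A. Mondino, G. Savaré, Nonlinear diffusion equations and curvature conditions in metric measure spaces, *Mem. Amer. Math. Soc.* 262 (2019).
- **[BC]** Ph. Bénilan, M. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry* (1981).
- **[BS]** D. Bianchi, A. Setti, Laplacian cut-offs, porous and fast diffusion on manifolds and other applications, *Calc. Var. PDE* 57 (2018).
- **[CLSS]** J. A. Carrillo, S. Lisini, G. Savaré, D. Slepčev, Nonlinear mobility continuity equations and generalized displacement convexity, *J. Funct. Anal.* 258 (2010).
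- **[CMS]** D. Cordero-Erausquin, R. McCann, M. Schmuckenschläger, A Riemannian interpolation inequality à la Borell, Brascamp and Lieb, *Invent. Math.* 146 (2001).
- **[DD]** M. Del Pino, J. Dolbeault, Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions, *J. Math. Pures Appl.* 81 (2002).
- **[DMO]** N. De Ponti, M. Muratori, C. Orrieri, Wasserstein stability of porous medium-type equations on manifolds with Ricci curvature bounded below, arXiv:1908.03147.
- **[DNS]** J. Dolbeault, B. Nazaret, G. Savaré, A new class of transport distances between measures, *Calc. Var. PDE* 34 (2009).
- **[DT]** J. Dolbeault, G. Toscani, Nonlinear diffusions: extremal properties of Barenblatt profiles, best matching and delays, *Nonlinear Anal.* 138 (2016).
- **[GM]** G. Grillo, M. Muratori, Smoothing effects for the porous medium equation on Cartan–Hadamard manifolds, *Nonlinear Anal.* 131 (2016).
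- **[HL]** F. Huang, Z. Liu, Sharp Wasserstein contractivity exponents for the porous medium equation in several dimensions, arXiv:2611.37490.
- **[Ku]** K. Kuwada, Duality on gradient estimates and Wasserstein controls, *J. Funct. Anal.* 258 (2010).
- **[LNVV]** P. Lu, L. Ni, J. L. Vázquez, C. Villani, Local Aronson–Bénilan estimates and entropy formulae for porous medium and fast diffusion equations on manifolds, *J. Math. Pures Appl.* 91 (2009).
- **[LY]** P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).
- **[OW]** F. Otto, M. Westdickenberg, Eulerian calculus for the contraction in the Wasserstein distance, *SIAM J. Math. Anal.* 37 (2005).
- **[St]** K.-T. Sturm, Convex functionals of probability measures and nonlinear diffusions on manifolds, *J. Math. Pures Appl.* 84 (2005).
- **[Str]** R. Strichartz, Analysis of the Laplacian on the complete Riemannian manifold, *J. Funct. Anal.* 52 (1983).
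- **[Va]** J. L. Vázquez, Fundamental solution and long time behavior of the porous medium equation in hyperbolic space, *J. Math. Pures Appl.* 104 (2015).
- **[vRS]** M.-K. von Renesse, K.-T. Sturm, Transport inequalities, gradient estimates, entropy, and Ricci curvature, *Comm. Pure Appl. Math.* 58 (2005).
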